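\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\on}{\operatorname}
\newcommand{\ol}{\overline}

\begin{document}

\title[Largest lifts via the Chow quotient]
{Largest lifts of hives via the Chow quotient of the triple flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

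\begin{abstract}
Let $Y$ be the variety of triples of complete flags in $\BC^n$. Knutson and Tao
deduced the saturation theorem from the integrality of the largest lift map, and
suggested that this map should pick out a point of the Chow quotient of $Y$ by
$GL_n$. We construct this point. Its stable components are orbit closures, one
for each cone of linearity of the largest lift, and they determine the largest
lift. Each of these orbits is open among the triples with given pairwise
relative positions. For $n\geq 6$ the cycle can have further components, which
are not orbit closures. We extend the construction to every reductive group and
every reduced word, and describe the denominators of the largest lift in terms
of stabilizers.
\end{abstract}
\maketitle

\section{Introduction}
We first recall how the largest lift enters the proof of the saturation theorem
by Knutson and Tao~\cite{KT}.

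\subsection{Hives and the largest lift}
Let $\la=(\la_1,\la_2,\la_3)$ be a triple of dominant weights of $GL_n$. The
dimension of $(V_{\la_1}\otimes V_{\la_2}\otimes V_{\la_3})^{GL_n}$ is the number
of integral points of the polytope $P(\la)$ of hives with boundary $\la$. The real
triples $\la$ with $P(\la)\neq\emptyset$ form the Horn cone $\CC$. Let $f$ be a
generic linear combination, with positive coefficients, of the interior labels of
a hive. The \emph{largest lift} $\ell_f(\la)$ is the point of $P(\la)$ at which $f$
is maximal. (In~\cite{KT} the functional is written as a weighted perimeter of a
honeycomb; we use the hive form of~\cite{Bu}.) The map $\ell_f$ is piecewise linear
on $\CC$. Knutson and Tao proved that it takes integral triples to integral hives,
and saturation follows.

\subsection{The question of Knutson and Tao}
Kapranov, Sturmfels and Zelevinsky~\cite{KSZ} showed that sections of this kind,
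for a projection of polytopes, correspond to the most degenerate points of the
Chow quotient of a toric variety by a subtorus. Such a point is a sum of orbit
closures, one for each domain of linearity of the section. This led Knutson and
Tao to suggest that one might ``interpret the largest lift as picking out a point
in the Chow quotient'' of the triple flag variety $Y$ by the diagonal action of
$GL_n$, see~\cite{KT}. We are not aware of a construction of this point in the
literature.

The toric degeneration that they had in mind has since been constructed, for
instance through the work~\cite{HTW,GS,Fe,Ma}. It degenerates the ring of
invariants, whereas a point of the Chow quotient is a cycle in $Y$ itself.
Maps from a Chow quotient to the GIT quotients are studied in~\cite{Ka,Hu}.

\subsection{The point of the Chow quotient}
The orbit of a general triple of flags is described by the triple ratios of Fock
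and Goncharov~\cite{FG}, one for each interior vertex of the hive. We send them
to infinity at the rates given by the coefficients of $f$, and denote by $\zeta_f$
the limit of the orbit closures.

In Theorem~\ref{main} we find all components of $\zeta_f$ which contain a point
stable for some ample line bundle. They are orbit closures $\ol{GL_n\cdot x_\sig}$,
indexed by the maximal cones of linearity $\sig$ of $\ell_f$, and $\sig$ is exactly
the cone of weights for which $x_\sig$ is semistable. These components and the map
$\ell_f$ determine each other. Moreover, $x_\sig$ cannot be moved out of its orbit
by a small deformation that keeps the relative position of each pair of flags.

The toric analogy does not go further than this. We show in Theorem~\ref{extra}
that for every $n\geq6$ and suitable $f$ the cycle $\zeta_f$ has a component which
is not the closure of an orbit. We do not classify these components, and we do
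not know whether they depend on $f$ only through $\ell_f$.

\subsection{Other groups}
Theorem~\ref{main} holds for any connected reductive group $G$, with hives replaced
by the polytopes of Berenstein and Zelevinsky~\cite{BZ} for any reduced word. The
point $x_\sig$ may now have a nontrivial finite stabilizer in the adjoint group.
The order of this stabilizer is the multiplicity of $\ol{Gx_\sig}$ in $\zeta_f$, and
its character group is the exact obstruction to the integrality of $\ell_f$ on
$\sig$.

\subsection{Applications}
The stabilizer in $GL_n$ of a triple of flags is connected, so in type $A$ the
obstruction vanishes. This explains the integrality theorem of~\cite{KT} without
any deformation of honeycombs, and extends it to every reduced word. Geometric
proofs of saturation that do not go through the largest lift were given
in~\cite{DW,Be}.

In general the obstruction is the quotient of the root lattice by the lattice of a
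root subsystem of full rank. A quotient of the same kind appears in~\cite{OA},
where saturation for $\on{Spin}(2n)$ is proved by deforming paths of maximal area.
We do not decide the saturation conjecture of~\cite{KM} for $E_6$, $E_7$ or $E_8$.

\subsection{List of notations}
We work over $\BC$.

$G\supset B=TU$: a connected reductive group and a Borel subgroup.

$\bar G$, $\bar T$: the quotients of $G$ and $T$ by the center of $G$.

$Q$: the root lattice; $\alpha_i$: the simple roots; $N$: the number of positive roots.

$w_0$, $\dot w_0$: the longest element of the Weyl group and a representative in $G$.

$\on{len}(w)$: the length of $w$; $\mu^*:=-w_0\mu$.

$y_i\colon\BC\to U_-$: the root subgroup for $-\alpha_i$ in the opposite unipotent group.

$Y:=(G/B)^3$, $\hat Y:=(G/U)^3$.

$S_x$: the stabilizer of $x\in Y$ in $\bar G$.

\subsection{Organization of the paper}
Section~\ref{defs} contains the definitions and Section~\ref{thms} the statements.
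Proposition~\ref{adm}, on leading exponents of invariants, is proved in
Section~\ref{pfadm}. The first three parts of Theorem~\ref{main} are proved in
Section~\ref{pfmain} and the last one in Section~\ref{pfrigid}.
Theorem~\ref{extra} is proved in Section~\ref{pfextra}.

\section{Definitions}\label{defs}

\subsection{Invariants}
Let $\La$ be the lattice of triples $\la\in X^*(T)^3$ with $\la_1+\la_2+\la_3\in Q$.
Each $\la\in\La$ gives a $\bar G$-equivariant line bundle $\CL_\la$ on $Y$, whose
sections are the functions on $\hat Y$ with $s(\hat x\tau)=\la(\tau)s(\hat x)$ for
$\tau\in T^3$. The algebra
\[
R:=\BC[\hat Y]^G=\bigoplus_{\la\in\La}R_\la,\qquad R_\la:=H^0(Y,\CL_\la)^G,
\]
is finitely generated. For dominant $\la$ the space $R_\la$ is dual to
$(V_{\la_1}\otimes V_{\la_2}\otimes V_{\la_3})^G$. Let $\CC\subset\La_\BR$ be the cone
spanned by the $\la$ with $R_\la\neq0$. It has nonempty interior, since it contains
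$(\mu,\nu,(\mu+\nu)^*)$ and $(\mu,\nu,(\mu+\nu-\alpha_i)^*)$ for all regular dominant
$\mu,\nu$. If $\la\in\La$ is interior to $\CC$, then $\CL_\la$ is ample.

\subsection{Stable points}
For $x\in Y$ let $C(x)$ be the cone spanned by the $\la$ such that some $s\in R_\la$
does not vanish at $x$. This is the orbit cone of~\cite{BH}. It is spanned by the
degrees of those homogeneous generators of $R$ that do not vanish at $x$, so only
finitely many such cones occur. For ample $\CL_\la$, the point $x$ is semistable if
and only if $\la\in C(x)$.

We call $\la\in\La$ \emph{general} if it is interior to $\CC$ and lies in no orbit cone
of smaller dimension. We denote by $Y^s(\la)$ the stable locus of $\CL_\la$ for the
action of $\bar G$. We call $x$ \emph{stable} if $x\in Y^s(\la)$ for some ample
$\CL_\la$. The following facts are standard.

\begin{Lem}\label{git}
(1) If $\la$ is general, every $\CL_\la$-semistable point lies in $Y^s(\la)$.

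(2) Let $x\in Y^s(\la)$ with $\CL_\la$ ample, and suppose that $S_x$ acts trivially on
the fibre of $\CL_\mu$ at $x$. Then for some $m>0$ both $R_{m\la}$ and $R_{\mu+m\la}$
contain elements that do not vanish at $x$.

(3) A point $x$ is stable if and only if $C(x)$ has nonempty interior.

(4) If $x$ is stable, then $S_x$ is the center of a connected semisimple subgroup of
maximal rank in $\bar G$, and every character of $S_x$ occurs on the fibre of some
$\CL_\mu$. For $G=GL_n$ the group $S_x$ is trivial.
\end{Lem}

\begin{proof}
(1) It suffices to show that a point $x$ whose orbit is closed in the semistable
locus has finite stabilizer. The group $S_x$ is reductive by Matsushima's theorem and
lies in a Borel subgroup, so its identity component is a torus. A nontrivial
cocharacter of $S_x$ acts on the fibre of $\CL_\mu$ by a linear form in $\mu$. This form
is nonzero on $Q\times0\times0$ and vanishes on $C(x)$, which is impossible because
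$\la\in C(x)$ is general.

(2) Take $s_0\in R_{m\la}$ with $s_0(x)\neq0$. The orbit of $x$ is closed in the affine
variety $\{s_0\neq0\}$ and carries a nonzero invariant section of $\CL_\mu$. By
reductivity this extends to an invariant section over $\{s_0\neq0\}$. Now multiply
by a power of $s_0$.

(3) If $C(x)$ has nonempty interior, it contains a general weight and (1) applies.
For the converse apply (2) to all $\mu\in|S_x|\cdot\La$.

(4) Each of the three Borel subgroups of $\bar G$ given by $x$ has a maximal torus
containing the finite group $S_x$. These tori lie in the identity component $H$ of the
centralizer of $S_x$, so they contain the center of $H$. Hence this center equals
$S_x$. The weights in $Q\times0\times0$ already give all characters of $S_x$. Finally,
the stabilizer of $x$ in $GL_n$ is the unit group of an algebra, so it is connected.
\end{proof}

\subsection{The Chow quotient} (see \cite{Ka})
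There is a dense open $G$-stable subset $Y^\circ\subset Y$ on which $\bar G$ has trivial
stabilizers and $x\mapsto[\ol{Gx}]$ is a morphism to the Chow variety of $Y$. The
\emph{Chow quotient} is the closure of the image. Its points are effective cycles of
dimension $\dim\bar G$. For such a cycle $\zeta$ we denote by $\zeta^{\on{st}}$ the sum,
with multiplicities, of the components that contain a stable point.

\subsection{Coordinates}\label{coord}
Fix a reduced word $\bi=(i_1,\dots,i_N)$ for $w_0$, and put
$y_\bi(z):=y_{i_1}(z_1)\cdots y_{i_N}(z_N)$. The map $y_\bi\colon(\BC^*)^N\to U_-$ is
birational. Let $\BT:=T\times T\times(\BC^*)^N$ and
\[
\iota\colon\BT\to\hat Y,\qquad
(t_2,t_3,z)\mapsto(U,\ \dot w_0t_2U,\ y_\bi(z)t_3U).
\]
The set $G\cdot\iota(\BT)$ is dense in $\hat Y$. Let $M=X^*(T)^2\times\BZ^N$ be the
character lattice of $\BT$, and write $\chi^h$ for the character $h\in M$. We define
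\[
\partial\colon M\to\La,\qquad
(\la_2,\la_3,a)\mapsto
\Big(\sum_ka_k\alpha_{i_k}-w_0\la_2-\la_3,\ \la_2,\ \la_3\Big).
\]
Invariance under $T$ shows that every $s\in R_\la$ has an expansion
\[
s\circ\iota=\sum_{h\in M,\ \partial h=\la}c_h(s)\chi^h .
\]
We put $c_h(s):=0$ for $h\in M_\BR\setminus M$. The $h$ with $c_h(s)\neq0$ are the
\emph{exponents} of $s$.

Let $\BT_0$ be the torus with character lattice $M_0:=\ker\partial$. Every simple root
occurs in $\bi$, so the conjugation action of $\bar T$ gives a splitting
$(\BC^*)^N\simeq\bar T\times\BT_0$. Hence $Y$ is equivariantly birational to
$\bar G\times\BT_0$, and $\BC(Y)^G=\BC(\BT_0)$.

\subsection{Largest lifts}
Let $\CH\subset M_\BR$ be a rational polyhedral cone and put
$P(\la):=\CH\cap\partial^{-1}(\la)$. Let $\CO\subset M_\BR^*$ be a nonempty open convex
cone. We call the pair $(\CH,\CO)$ \emph{admissible} if the following holds for every
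$f\in\CO$ that is injective on $M$ and every $\la\in\La$:
\begin{equation}\label{lead}
\{\text{the $f$-largest exponent of }s\mid 0\neq s\in R_\la\}=P(\la)\cap M .
\end{equation}
The left hand side always has $\dim R_\la$ elements. For an admissible pair we have
$\partial(\CH)=\CC$, and each $P(\la)$ is bounded because $R_0=\BC$.

The edges of the polytopes $P(\la)$ have only finitely many directions, all of them
rational. If $f$ vanishes on none of these, it has a unique maximum point $\ell_f(\la)$
on $P(\la)$ for every $\la\in\CC$. We call $\ell_f$ the \emph{largest lift}. The
function $\varphi_f:=f\circ\ell_f$ is concave and piecewise linear. Let $\Sigma_f$ be
the set of its maximal cones of linearity. If $\varphi_f$ agrees with a linear form
$\psi$ on $\sig\in\Sigma_f$, then $\ell_f(\sig)$ is the face of $\CH$ on which
$\psi\circ\partial-f$ vanishes, and $\partial$ is injective on this face. So
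$\ell_f|_\sig$ extends to a rational linear map $\ell_\sig\colon\La_\BR\to M_\BR$.

\subsection{The cycle $\zeta_f$}\label{zeta}
Taking orbit closures gives a rational map from $\BT_0$ to the Chow quotient. In a
projective embedding of the Chow quotient it is given by a vector-valued Laurent
polynomial $\theta=\sum_{h\in M_0}\theta_h\chi^h$. Let $q\neq0$ be a Laurent polynomial
on $\BT$ such that $\iota$ maps $\{q\neq0\}$ into the preimage of $Y^\circ$.

We call $f\in\CO$ \emph{generic} if it vanishes on no edge direction of the $P(\la)$,
is injective on the exponents of $\theta$, and is injective on the exponents of $q$.
This excludes finitely many rational hyperplanes. We put $\zeta_f:=[\theta_h]$, where
$h$ is the $f$-largest exponent of $\theta$.

Both $\ell_f$ and $\zeta_f$ are locally constant in generic $f$ and do not change under
positive scaling, so we may always take $f$ integral. Let $t^{-f}\in\BT$ be the point
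where $\chi^h=t^{-f(h)}$, and let $x(t)\in Y$ be the image of $\iota(t^{-f})$. Then
$x(t)\in Y^\circ$ for small $t\neq0$, and
\[
\zeta_f=\lim_{t\to0}\,[\ol{Gx(t)}].
\]
In particular, $\zeta_f$ is a point of the Chow quotient.

\subsection{Hives}\label{hives} (see \cite{KT,Bu})
Let $\Delta:=\{(i,j,k)\in\BZ_{\geq0}^3\mid i+j+k=n\}$. A \emph{labelling} is a function
$h\colon\Delta\to\BR$, taken up to an additive constant. Its \emph{boundary} is the triple
$\la$ such that $\la_2,\la_3,\la_1$ are the successive increments of $h$ along the three
sides of the path $(n,0,0)\to(0,n,0)\to(0,0,n)\to(n,0,0)$. A labelling is a \emph{hive}
if, in each unit rhombus, the sum of the labels at the obtuse vertices is at least the
sum at the acute vertices. By the Littlewood--Richardson rule, the number of integral
hives with boundary $\la$ is $\dim R_\la$ for $G=GL_n$.

Let us identify $M$ with the lattice of integral labellings for $G=GL_n$ and
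\[
\bi=(n-1,\dots,1,\ n-1,\dots,2,\ \dots,\ n-1).
\]
Attach a weight $w_{rs}\in\BC^*$ to each cell $(r,s)$ with $1\leq s\leq r\leq n$. Consider
paths with steps $(r,s)\to(r+1,s)$ and $(r,s)\to(r,s-1)$, weighted by the product over
the cells they visit. Let $\Gamma$ be the lower triangular matrix whose $(r,s)$ entry is
the sum of the weights of the paths from $(s,s)$ to $(r,1)$. Then
\[
\Gamma=\Gamma_1\cdots\Gamma_n,\qquad
\Gamma_s=d_{ns}\,y_{n-1}(1)\,d_{n-1,s}\cdots y_s(1)\,d_{ss},
\]
where the diagonal matrix $d_{rs}$ multiplies the basis vector $e_r$ by $w_{rs}$. Moving
the diagonal factors to the right gives $\Gamma=y_\bi(z)t_3$, with $(z,t_3)$ monomial in
$w$. The weights can be recovered from minors of $\Gamma$ (see~\eqref{solid} below), so
this is an isomorphism of tori. Write $t_2=\on{diag}(\beta_1,\dots,\beta_n)$. We identify
the character $\prod\beta_m^{b_m}\prod w_{rs}^{a_{rs}}$ with the labelling
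\begin{equation}\label{label}
h(i,j,k):=\sum_{m\leq j+k}b_m+\sum_{s\leq k}a_{s+i,s}.
\end{equation}
We will see in Lemma~\ref{rot} that $\partial$ becomes the boundary map. So $M_0$ has a
basis formed by the indicator functions $\delta_p$ of the interior vertices $p\in\Delta$.
The characters $\chi^{\delta_p}$ are the triple ratios, up to conventions of sign and
orientation.

\section{Main theorems}\label{thms}

\begin{Prop}\label{adm}
(1) Let $G=GL_n$. Let $\CH$ be the cone of hives, and let $\CO$ be the set of $f$ with
$f(\delta_p)>0$ for all interior $p$. Then $(\CH,\CO)$ is admissible.

(2) For every $G$ and $\bi$ there is an admissible pair in which the $P(\la)$ are the
Berenstein--Zelevinsky polytopes in string coordinates. For suitable generic $f\in\CO$,
the point $\ell_f(\la)$ is the lexicographically largest point of $P(\la)$ for all $\la$.
\end{Prop}

This is a form of the known toric degenerations; compare \cite{KoM,GS,Fe,Ma} for (1) and
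\cite{Ca,Kav} for (2). In Section~\ref{pfadm} we prove the form that we need. In case~(1)
the maps $\ell_f$ are the largest lifts of Knutson and Tao.

\begin{Thm}\label{main}
Let $(\CH,\CO)$ be admissible and let $f\in\CO$ be generic.

(1) For every $\sig\in\Sigma_f$ there is a point $\hat x_\sig\in\hat Y$ such that for all
$s\in R_\la$
\begin{equation}\label{eval}
s(\hat x_\sig)=
\begin{cases}
c_{\ell_f(\la)}(s)&\text{if }\la\in\sig,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Its image $x_\sig\in Y$ is stable, $C(x_\sig)=\sig$, and
\[
\zeta_f^{\on{st}}=\sum_{\sig\in\Sigma_f}|S_{x_\sig}|\cdot[\ol{Gx_\sig}].
\]

(2) For generic $f'\in\CO$ we have $\zeta_f^{\on{st}}=\zeta_{f'}^{\on{st}}$ if and only if
$\ell_f=\ell_{f'}$.

(3) Let $\mu\in\La$. Then $\ell_\sig(\mu)\in M$ if and only if $S_{x_\sig}$ acts trivially on
the fibre of $\CL_\mu$ at $x_\sig$. Hence
$\La/\ell_\sig^{-1}(M)\simeq\on{Hom}(S_{x_\sig},\BC^*)$.

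(4) Let $w_{12},w_{23},w_{31}$ be the pairwise relative positions of the three flags of
$x_\sig$. Then $Gx_\sig$ is open in the set of triples with these relative positions, and
\[
\on{len}(w_{12})+\on{len}(w_{23})+\on{len}(w_{31})=\dim\bar G .
\]
\end{Thm}

By (1) and (3), the multiplicity of $\ol{Gx_\sig}$ in $\zeta_f$ is a lattice index, as it is
for toric varieties in~\cite{KSZ}. Together with Lemma~\ref{git}~(4) we get the following.

\begin{Cor}
Let $G=GL_n$. Every stable component of $\zeta_f$ has multiplicity one and is the closure
of a free $PGL_n$-orbit. The largest lift of an integral point of $\CC$ is integral. This
holds for hives, where it is the theorem of~\cite{KT}, and for the lexicographically
largest points of the Berenstein--Zelevinsky polytopes of every reduced word.
\end{Cor}

\subsection{Example}
Let $n=3$, and write a triple of flags as points $p_i$ on lines $l_i$ in $\mathbb P^2$. In
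the notation of~\eqref{dets} below, a general orbit closure is a hypersurface
\[
A_{210}A_{021}A_{102}=t\,A_{120}A_{012}A_{201}.
\]
The cycle $\zeta_f$ is the limit at $t=0$. It is the sum of the three divisors $p_2\in l_1$,
$p_3\in l_2$ and $p_1\in l_3$. They correspond to the three upper bounds for the interior
label of a hive. For each of them the equality in Theorem~\ref{main}~(4) reads $2+3+3=8$.
Here $\zeta_f=\zeta_f^{\on{st}}$, but this does not persist for large $n$.

\begin{Thm}\label{extra}
Let $G=GL_n$ with $n\geq6$, and let $f$ be generic in the cone $\CO$ of
Proposition~\ref{adm}~(1). Suppose that $f(\delta_{(1,1,n-2)})$ is sufficiently large
compared with the other $f(\delta_p)$. Then $\zeta_f$ has a component on which
$\dim S_x\geq n-3$ at every point. This component is not an orbit closure, and
$\zeta_f\neq\zeta_f^{\on{st}}$.
\end{Thm}

\section{Proof of Proposition~\ref{adm}}\label{pfadm}

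In the next two lemmas we use the setting of Subsection~\ref{hives}. For $(a,b,c)\in\Delta$
and $\hat x=(g_1U,g_2U,g_3U)$ let
\begin{equation}\label{dets}
A_{abc}(\hat x):=\det(g_1e_1,\dots,g_1e_a,\ g_2e_1,\dots,g_2e_b,\ g_3e_1,\dots,g_3e_c).
\end{equation}

\begin{Lem}\label{two}
Let $f\in\CO$ be injective on $M$ and let $0\neq s\in R_\la$. The $f$-largest exponent of $s$
satisfies the hive inequalities for all rhombi with a side parallel to $(0,-1,1)$.
\end{Lem}

\begin{proof}
By~\eqref{label} we have $h(i,j,k)-h(i,j+1,k-1)=a_{i+k,k}$. So the inequalities in question
say that $a_{rs}$ is weakly decreasing in each index.

For $I\subset\{1,\dots,n\}$ of size $k$ let $D_I$ be the minor of $\Gamma$ with rows $I$ and the
first $k$ columns. By Lindstr\"om's lemma it is the sum of the weights of the families of
disjoint paths from $(1,1),\dots,(k,k)$ to the cells $(r,1)$, $r\in I$. Each step increases
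$r-s$ by one. Hence every such family has exactly
\[
\kappa_i(I):=\#\{r\in I\mid r>i\}
\]
cells on the diagonal $r-s=i$. Since $\kappa_i(I)-\kappa_{i+1}(I)\in\{0,1\}$, there is exactly one
family that occupies the cells $s=1,\dots,\kappa_i(I)$ of this diagonal for every $i$.
By~\eqref{label}, the labelling of any other family has the same boundary values and is
pointwise at most the labelling of this one. So this family gives the $f$-largest exponent
of $D_I$, and its array $a_{rs}$ is weakly decreasing in each index. If $I$ is an interval
there is no other family, and
\begin{equation}\label{solid}
D_{\{a+1,\dots,a+c\}}=\prod_{s\leq c,\ r\leq a+c}w_{rs}.
\end{equation}

The function $s\circ\iota$ is the product of $\beta^{\la_2}$, a power of $\det\Gamma=\prod w_{rs}$,
and a linear combination of products $D_{I_1}\cdots D_{I_m}$ with
$\kappa_i(I_1)\geq\dots\geq\kappa_i(I_m)$ for all $i$. Indeed, these are the standard monomials for
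the reversed order of the rows. The $f$-largest exponent of such a product determines the
partition $(\kappa_i(I_1),\dots,\kappa_i(I_m))$ for every $i$, and so determines the product.
Therefore these exponents cannot cancel, and the $f$-largest exponent of $s$ comes from one
of them. Its array is weakly decreasing in each index.
\end{proof}

\begin{Lem}\label{rot}
The map $\partial$ is the boundary map. If
$\varrho(\hat x_1,\hat x_2,\hat x_3):=(\hat x_3,\hat x_1,\hat x_2)$ and $s\in R_\la$, then the
exponents of $s\circ\varrho$ are obtained from those of $s$ by rotating the triangle $\Delta$.
\end{Lem}

\begin{proof}
We have $A_{n00}\circ\iota=1$ and $A_{abc}\circ\iota=\pm\beta_1\cdots\beta_b\,D_{\{a+1,\dots,a+c\}}$.
By~\eqref{solid} and~\eqref{label} this is $\pm\chi^{h_{abc}}$, where
\[
h_{abc}(i,j,k)=\min(j+k,\ b+k,\ b+c).
\]
It also follows from~\eqref{solid} that the $h_{abc}$ with $(a,b,c)\neq(n,0,0)$ form a basis of
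$M$. The boundary of $h_{abc}$ is $((1^a)-(1^n),(1^b),(1^c))$. This is the degree of the invariant
$A_{abc}/A_{n00}$, which proves the first claim.

Since $G\cdot\iota(\BT)$ is dense, $s$ is a linear combination of Laurent monomials
$\prod A_p^{g_p}$ with $\sum g_p=0$, and its exponents are the corresponding labellings
$\sum g_ph_p$. Now $A_{abc}\circ\varrho=\pm A_{bca}$, and
\[
h_{bca}(j,k,i)=h_{abc}(i,j,k)+i-b .
\]
As $\sum g_p=0$, the terms $i-b$ contribute only an additive constant.
\end{proof}

\subsection{Proof of Proposition~\ref{adm} (1)}
Lemma~\ref{two} covers two of the three orientations of rhombi. The cone $\CO$ is invariant
under rotation. By Lemma~\ref{rot}, applying Lemma~\ref{two} to $s\circ\varrho$ and the rotated
functional covers the third orientation. So the left hand side of~\eqref{lead} is contained
in the right hand side. Both have $\dim R_\la$ elements. \qed

\subsection{Proof of Proposition~\ref{adm} (2)}
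Let $\nabla_i$ be the derivative on $\BC[U_-]$ along left multiplication by $y_i$. The
\emph{string} of a vector $v$ of the dual canonical basis is the tuple $(a_1,\dots,a_N)$ in
which each $a_k$ in turn is taken maximal subject to
$\nabla_{i_k}^{a_k}\cdots\nabla_{i_1}^{a_1}v\neq0$. For $k=N$ this function is a nonzero constant.
By Taylor's formula, the string is therefore the lexicographically largest exponent of
$v(y_\bi(z))$.

The map $s\mapsto s(U,\dot w_0U,\,\cdot\,U)$ is the usual embedding of the multiplicity space
$R_\la$ in $\BC[U_-]$. We use the following from \cite[Theorem~2.3 and its proof]{BZ}. The image
is spanned by part of the dual canonical basis, and taking strings is a bijection from this
part to the integral points of a polytope $P(\la)$. The polytopes are cut out by finitely many
rational conditions that are linear in $(\la,a)$, among which we include the dominance of
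$\la$. So they are the fibres of a rational polyhedral cone $\CH$.

Choose homogeneous $s_1,\dots,s_m\in R$ whose lexicographically largest exponents generate the
monoid $\CH\cap M$. Let $\CO$ be the set of $f$ for which each of these exponents is the unique
$f$-largest one of its $s_j$. This open convex cone contains $\sum_k\varepsilon^ka_k$ for small
$\varepsilon>0$. Products of the $s_j$ show that the right hand side of~\eqref{lead} is contained
in the left hand side, and both have $\dim R_\la$ elements. Finally, for small $\varepsilon$ a generic
$f$ close to $\sum_k\varepsilon^ka_k$ orders all edge directions lexicographically. \qed

\section{Proof of Theorem~\ref{main} (1), (2), (3)}\label{pfmain}

We take $f$ integral and write $\ell=\ell_f$, $\varphi=\varphi_f$.

\begin{Lem}\label{newton}
Let $\la\in\CC\cap\La$. Every exponent $h$ of an element of $R_\la$ satisfies
$f(h)\leq\varphi(\la)$, with equality only for $h=\ell(\la)$. The functional $c_{\ell(\la)}$ is
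nonzero on $R_\la$ if and only if $\ell(\la)\in M$.
\end{Lem}

\begin{proof}
Let $F$ be the face of the Newton polytope of $s\circ\iota$ on which $f$ is maximal. Each vertex
of $F$ is the $f'$-largest exponent of $s$ for some $f'\in\CO$ close to $f$ and injective on $M$.
By~\eqref{lead} we get $F\subset P(\la)$, which gives the first claim. The second follows
directly from~\eqref{lead}.
\end{proof}

\subsection{Construction of $x_\sig$}
Choose a general weight $\la^0$ in the interior of $\sig$. By Lemma~\ref{newton}, applied to a
multiple of $\la^0$, the $\BC((t))$-point $x(t)$ is semistable for $\CL_{\la^0}$. By semistable
reduction \cite[Lemma~5.3]{Mu} there are a base change $t=u^e$ and $g\in G(\BC((u)))$ such that
$g\cdot x(u^e)$ has a semistable limit $x_\sig$ at $u=0$. Since $\hat Y\to Y$ is a $T^3$-torsor,
there is a cocharacter $\eta$ of $T^3$ such that $g\cdot\iota(u^{-ef})\cdot\eta(u)$ has a limit
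$\hat x_\sig\in\hat Y$. Put $\psi(\la):=\langle\la,\eta\rangle/e$. For $s\in R_\la$ we get
\begin{equation}\label{lim}
s(\hat x_\sig)=\lim_{u\to0}\sum_hc_h(s)\,u^{e(\psi(\la)-f(h))}.
\end{equation}

This limit exists for every $s$, and every rational point of $\CC$ has a multiple with integral
largest lift. So Lemma~\ref{newton} gives $\psi\geq\varphi$ on $\CC$. It also shows that the
limit~\eqref{lim} equals $c_{\ell(\la)}(s)$ if $\psi(\la)=\varphi(\la)$, and is zero otherwise.
Hence $C(x_\sig)=\{\la\in\CC\mid\psi(\la)=\varphi(\la)\}$.

This cone contains $\la^0$. The function $\psi-\varphi$ is linear and nonnegative on $\sig$ and
vanishes at an interior point, so it vanishes on $\sig$. As $\sig$ is a maximal cone of
linearity, $C(x_\sig)=\sig$. This proves~\eqref{eval}. The point $x_\sig$ is stable by
Lemma~\ref{git}~(3), and it lies in the support of $\zeta_f$ by construction.

\subsection{The stable components}\label{slice}
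Let $\la$ be a general weight and let $\pi\colon Y^s(\la)\to X$ be the geometric quotient. A point
$x\in\on{supp}\zeta_f\cap Y^s(\la)$ is a limit of points of the sets
$\ol{Gx(t)}\cap Y^s(\la)=Gx(t)$. Therefore $\pi(x)=\lim_{t\to0}\pi(x(t))$, and
$\on{supp}\zeta_f\cap Y^s(\la)$ consists of at most one orbit. If $\la\in\sig$, this orbit is
$Gx_\sig$.

By Lemma~\ref{git} every stable point lies in $Y^s(\la)$ for some general $\la$. So the components
of $\zeta_f^{\on{st}}$ are exactly the $\ol{Gx_\sig}$. They are distinct because $C(x_\sig)=\sig$.

It remains to find the multiplicities. Take $\la=\la^0$ and $S=S_{x_\sig}$. Luna's slice
theorem~\cite{Lu} gives a smooth connected $S$-stable locally closed subvariety $W\ni x_\sig$ such
that the maps $\bar G\times W\to Y^s(\la)$ and $W/S\to X$ are \'etale. In particular, $W$ meets all
orbits transversally. Let $W'$ be a small $S$-stable analytic neighbourhood of $x_\sig$ in $W$,
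so that $W'/S$ is open in $X$. The multiplicity of $\ol{Gx_\sig}$ in $\zeta_f$ is the number of
points of $W'\cap\ol{Gx(t)}$ for small $t\neq0$. These points form one $S$-orbit, and it is free
because $x(t)\in Y^\circ$. So the multiplicity is $|S|$. This proves (1). \qed

\subsection{Proof of Theorem~\ref{main} (2)}
Denote the points attached to $f'$ by $x'_\sig$. If $\ell_f=\ell_{f'}$, then by~\eqref{eval} the points
$x_\sig$ and $x'_\sig$ have the same image in $Y^s(\la^0)/\bar G$. So they lie in one orbit.

Conversely, let $\zeta_f^{\on{st}}=\zeta_{f'}^{\on{st}}$. Comparing orbit cones gives
$\Sigma_f=\Sigma_{f'}$ and $Gx_\sig=Gx'_\sig$ for all $\sig$. Take $\la\in\sig\cap\La$ such that
$h:=\ell_f(\la)$ and $h':=\ell_{f'}(\la)$ are integral. By~\eqref{eval} the nonzero functionals $c_h$ and
$c_{h'}$ on $R_\la$ are proportional. Suppose that $h\neq h'$. Then $f''(h')<f''(h)$ for some $f''\in\CO$
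close to $f$ and injective on $M$. By~\eqref{lead} some $s\in R_\la$ has $f''$-largest exponent $h'$.
Then $c_{h'}(s)\neq0$ and $c_h(s)=0$, a contradiction. The rays through such $\la$ are dense in
$\sig$, so $\ell_f=\ell_{f'}$. \qed

\subsection{Proof of Theorem~\ref{main} (3)}
By~\eqref{eval} and Lemma~\ref{newton}, some element of $R_\la$ is nonzero at $x_\sig$ if and only if
$\la\in\sig$ and $\ell_\sig(\la)\in M$.

Suppose that $S_{x_\sig}$ acts trivially on the fibre of $\CL_\mu$. Then Lemma~\ref{git}~(2) gives $m$
such that $\ell_\sig(m\la^0)$ and $\ell_\sig(\mu+m\la^0)$ lie in $M$. Hence $\ell_\sig(\mu)\in M$.

Conversely, let $\ell_\sig(\mu)\in M$. Choose $m>0$ with $\ell_\sig(m\la^0)\in M$ and $\mu+m\la^0\in\sig$.
Both $\CL_{m\la^0}$ and $\CL_{\mu+m\la^0}$ have invariant sections that are nonzero at $x_\sig$. So
$S_{x_\sig}$ acts trivially on their fibres, and therefore on the fibre of $\CL_\mu$. The last claim
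now follows from Lemma~\ref{git}~(4). \qed

\section{Proof of Theorem~\ref{main} (4)}\label{pfrigid}

If $M_0=0$, then $Gx_\sig$ is the open orbit and $\dim\bar G=3N$, so the claim is clear. Assume that
$M_0\neq0$. Let $D_{ij}\subset Y$ be the reduced divisor where the $i$-th and $j$-th flags are not
opposite, and put $D:=D_{12}+D_{23}+D_{31}$. This is an anticanonical divisor. Let $\omega_{\bar G}$ and
$\omega_0$ be invariant volume forms on $\bar G$ and $\BT_0$. By Subsection~\ref{coord},
$\Omega:=\omega_{\bar G}\wedge\omega_0$ is a rational volume form on $Y$.

\begin{Lem}\label{form}
We have $\on{div}\Omega=-D$.
\end{Lem}

\begin{proof}
The form $\bigwedge_k dz_k/z_k$ on $G/B$ is regular on the set of flags opposite to both $B$ and
$\dot w_0B\dot w_0^{-1}$, see \cite[Section~7]{Ri}. Being a wedge of logarithmic differentials, it has
at most simple poles. The complement of that set is an anticanonical divisor. So the form has a
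simple pole along each of its components and has no zeros.

On $Y\setminus D_{12}=\bar G\times^{\bar T}G/B$, the form $\Omega$ is the product of this form and an
invariant volume form on $\bar G/\bar T$. Hence $\on{div}\Omega+D$ is a principal divisor supported on
$D_{12}$. The components of $D_{12}$ have linearly independent classes in $\on{Pic}Y$, so this divisor
is zero.
\end{proof}

\begin{Lem}\label{lc}
Let $\la$ be general. The pair $(Y^s(\la),D)$ is log canonical. Each nonempty set of triples in $Y^s(\la)$
with given relative positions $w_{ij}$ is smooth, of codimension $\sum(N-\on{len}(w_{ij}))$. Every
log canonical centre is the closure of a component of such a set.
\end{Lem}

\begin{proof}
Consider the map $a\colon G^3\times Y^s(\la)\to((G/B)^2)^3$ given by
\[
(g_1,g_2,g_3,x)\mapsto\big(g_1(x_1,x_2),\ g_2(x_2,x_3),\ g_3(x_3,x_1)\big).
\]
Let $\fn_i$ be the nilradical of the Borel subalgebra of $x_i$. The conormal space to the orbit of
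$(x_i,x_j)$ is $\{(\xi,-\xi)\mid\xi\in\fn_i\cap\fn_j\}$. Hence the cokernel of $da$ is dual to
$\fn_1\cap\fn_2\cap\fn_3$, which is zero because $S_x$ is finite. So $a$ is smooth, and the second claim
follows.

Let $D'$ be the complement of the open $G^3$-orbit in $((G/B)^2)^3$. The flag variety with the sum of its
Schubert divisors is a log canonical pair~\cite{KS}. Therefore $(((G/B)^2)^3,D')$ is log canonical. It has
finitely many log canonical centres, so they are $G^3$-stable, and so they are orbit closures. Since $a$ is
smooth and $a^*D'=G^3\times D$, the other two claims follow by pulling back.
\end{proof}

\subsection{End of the proof}
Let $\la=\la^0$, and keep $X$ and $W$ from Subsection~\ref{slice}. The orbit $Gx_\sig$ is closed in
$Y^s(\la)$. By Lemma~\ref{lc} it suffices to show that it is a log canonical centre.

Let $v$ be the monomial valuation of $\BC(X)=\BC(\BT_0)$ with $v(\chi^h)=-f(h)$. Take $s,s_0\in R_{m\la}$ with
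$s_0(\hat x_\sig)\neq0$. Lemma~\ref{newton} and~\eqref{eval} give $v(s/s_0)\geq0$, with strict inequality exactly
when $s(\hat x_\sig)=0$. So the centre of $v$ on $X$ is the point $\pi(x_\sig)$. In particular $v$ is nontrivial.
It is a multiple of the valuation of a toric divisor, along which $\omega_0$ has a simple pole.

The map $W\to X$ is a finite map followed by an \'etale one. Hence $v$ extends to a divisorial valuation of
$\BC(W)$ with centre $x_\sig$. Let $E$ be the corresponding divisor over $W$. A simple pole of a volume form stays
simple in a finite extension, so $\omega_0$ has a simple pole along $E$. As $\omega_{\bar G}$ is bi-invariant, the
pullback of $\Omega$ under the \'etale map $\bar G\times W\to Y^s(\la)$ is $\omega_{\bar G}\wedge\omega_0$. By
Lemma~\ref{form} the divisor $\bar G\times E$ has log discrepancy zero. Its centre is $\bar G\times\{x_\sig\}$, so
$Gx_\sig$ is a log canonical centre. \qed

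\section{Proof of Theorem~\ref{extra}}\label{pfextra}

We first send a single triple ratio to infinity and find the required component in that limit.

\subsection{A normal form}
Write $\BC^n=\BC e_1\oplus V\oplus\BC e_n$, where $V=\langle e_2,\dots,e_{n-1}\rangle$ has dimension $k=n-2\geq4$.
Let $E=(E_1,E_2,E_3)$ be a triple of flags in $V$, and let $v\in V$, $\alpha\in V^*$. Upper indices will denote
dimensions. We define a triple of flags $j(E,v,\alpha)=(F_1,F_2,F_3)$ in $\BC^n$ by
\begin{gather*}
F_1^1=\BC e_1,\qquad F_1^{m+2}=\langle e_1,e_n+v\rangle\oplus E_1^m,\qquad F_2^{m+1}=\BC e_n\oplus E_2^m,\\
F_3^m=\{u+\alpha(u)e_1\mid u\in E_3^m\},\qquad F_3^{k+1}=F_3^k\oplus\BC(e_1+e_n),
\end{gather*}
where $0\leq m\leq k$. The map $j$ is injective and $GL(V)$-equivariant. Each such triple determines
\[
\BC e_1=F_1^1,\quad \BC e_n=F_2^1,\quad V=(F_1^1+F_3^k)\cap F_2^{k+1},\quad
\BC(e_1+e_n)=F_3^{k+1}\cap\langle e_1,e_n\rangle .
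\]
So an element of $PGL_n$ that takes one such triple to another lies in $GL(V)$. Thus $j$ preserves stabilizers
and takes distinct orbits to distinct orbits.

Let $f_1(h):=h(1,1,n-2)-h(n,0,0)$. For $\tau\in\BT$ let $x_\tau(t)\in Y$ be the image of $\iota(t^{-f_1}\tau)$.

\begin{Lem}\label{curve}
For general $\tau$, the triple $x_\tau(t)$ lies in the orbit of $j(E,v,t\alpha)$, where $(E,v,\alpha)$ is general
and does not depend on $t$.
\end{Lem}

\begin{proof}
By~\eqref{label}, the point $t^{-f_1}$ multiplies the weights $w_{r,r-1}$ with $2\leq r\leq n-1$ by $t^{-1}$ and
fixes the other $w_{rs}$. Cutting each path after its first cell, we write the resulting matrix as
\[
(1\oplus\Gamma')\cdot\on{diag}(1,t^{-1},\dots,t^{-1},1)\cdot J\cdot\on{diag}(w_{11},\dots,w_{nn}).
\]
Here $Je_m=e_m+e_{m+1}$ for $m<n$ and $Je_n=e_n$. The matrix $\Gamma'$ is the path matrix of the cells with $r>s$, so
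it is a general lower triangular matrix of size $n-1$.

Apply $(1\oplus\Gamma')^{-1}$ to the triple. The first flag becomes the flag $F_1$ attached to a general pair $(E_1,v)$.
The second one is unchanged, and $E_2$ is the opposite coordinate flag of $V$. The third one is given by the vectors
\[
te_1+e_2,\quad e_2+e_3,\quad\dots,\quad e_{n-2}+e_{n-1},\quad e_{n-1}+te_n .
\]
The first $k$ of them span the graph of $t\alpha$ over the standard coordinate flag $E_3$, where $\alpha(e_m)=(-1)^m$.
Modulo these, the last one is $t(e_n+(-1)^ne_1)$. After rescaling $e_1$ by $(-1)^n$ we get $j(E,v,\pm t\alpha)$. The
triple $(E_2,E_3,\pm\alpha)$ has an open $GL(V)$-orbit, so the lemma follows.
\end{proof}

Let $K\subset V$ be a line which is not contained in any $E_i^{k-1}$ and does not contain $v$. The images $\bar E_i^m$ of
the $E_i^m$, $m\leq k-1$, form three complete flags in $V/K$. Let $\bar v$ be the image of $v$.

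\begin{Lem}\label{proj}
For general $(E,v,K)$, every linear map $p\colon V\to V/K$ with $p(E_i^m)\subset\bar E_i^m$ for all $i$ and
$m\leq k-1$, and with $p(v)\in\BC\bar v$, is a multiple of the projection.
\end{Lem}

\begin{proof}
By semicontinuity one example suffices. Write $V=V'\oplus\BC l$ with $K=\BC l$, and identify $V/K$ with $V'$. Choose
general flags $\bar E_1,\bar E_2,\bar E_3$ and a general vector $\bar v$ in $V'$. Choose $\epsilon\in(V')^*$ that
vanishes on $\bar E_3^1$ but not on $\bar E_3^2$. For $m\leq k-1$ put
\[
E_1^m=\bar E_1^m,\qquad E_2^m=\bar E_2^m,\qquad E_3^m=\{u+\epsilon(u)l\mid u\in\bar E_3^m\},\qquad v=\bar v+l .
\]
Subtracting a multiple of the projection, we may assume that $p(v)=0$. The restriction of $p$ to $V'$ preserves two
opposite flags and the general line $\bar E_3^1$, so it is a scalar $c$. Then $p(l)=-c\bar v$. Take $u\in\bar E_3^2$ with
$\epsilon(u)=1$. We get $c(u-\bar v)=p(u+l)\in\bar E_3^2$. Since $\dim V'\geq3$, we have $\bar v\notin\bar E_3^2$. So $c=0$
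and $p=0$.
\end{proof}

\subsection{End of the proof}
Let $Y_+:=\{x\in Y\mid\dim S_x\geq k-1\}$. This set is closed. For general $\tau$ put
$\zeta(\tau):=\lim_{t\to0}[\ol{Gx_\tau(t)}]$, and let $(E,v,\alpha)$ be as in Lemma~\ref{curve}. We claim that $\zeta(\tau)$ has
a component inside $Y_+$.

Put $V':=\ker\alpha$ and let $K\subset V$ be a general line. Let $g_t\in GL(V)$ act by $t$ on $K$ and trivially on $V'$. Then
\[
g_t\cdot(E,v,t\alpha)=(g_tE,g_tv,\alpha)\ \longrightarrow\ b_K:=(\bar E,\bar v,\alpha)\qquad(t\to0),
\]
where we identify $V/K$ with $V'$, so that $\bar E_i^{k-1}=V'$. Thus the orbit of $j(b_K)$ lies in the support of $\zeta(\tau)$.

An element of $GL(V)$ fixing $b_K$ acts trivially on $V/V'$, since it fixes $\alpha$. It also acts trivially on $V'$, since it
preserves two opposite flags and fixes a general vector there. So the stabilizer of $b_K$ is $1+\on{Hom}(V/V',V')$, of
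dimension $k-1$.

If $b_K$ and $b_{K'}$ lie in one orbit, then Lemma~\ref{proj} applies to the resulting map $V\to V/K'\simeq V/K$ and gives
$K=K'$. So the orbits of the $j(b_K)$ form a $(k-1)$-dimensional family of distinct orbits, each of dimension
$\dim\bar G-(k-1)$. The closure of their union has dimension $\dim\bar G$. It is therefore a component of $\zeta(\tau)$, and it
lies in $Y_+$. This proves the claim.

Among the effective cycles of a given dimension and degree, those with a component inside $Y_+$ form a closed set. Indeed,
this set is a finite union of images, under addition of cycles, of products of Chow varieties of $Y_+$ and of $Y$.

In the notation of Subsection~\ref{zeta}, the point $\zeta(\tau)$ is the value at $\tau$ of the sum of the terms of $\theta$ whose
exponents lie on the $f_1$-maximal face of the Newton polytope. Under the hypothesis of the theorem, a positive multiple of
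$f|_{M_0}$ is close to $f_1|_{M_0}$. So the $f$-largest exponent of $\theta$ is a vertex of this face, and $\zeta_f$ lies in the closure
of the set of the $\zeta(\tau)$ with $\tau$ general. Hence $\zeta_f$ has a component inside $Y_+$. This component has dimension
$\dim\bar G$, while all orbits in it are smaller. So it is not an orbit closure, and it contains no stable point. \qed

\end{document}
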